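\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\V{{\cal V}}
\def\Zt{{\cal Z}}
\def\conv{{\rm conv}}
\def\lin{{\rm lin}}
\def\MR{{M_{\R}}}
\def\NR{{N_{\R}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Simplicial Reflexive Polytopes\\ with the Maximal Number of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Nill and Casagrande on the number of vertices
of a simplicial reflexive polytope, including their equality cases. The extremal polytopes are read off from
the differences of the normals of adjacent facets. No primitive relations, normal forms or classification
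results are needed.
\end{abstract}

\section*{Introduction}

Under Batyrev's correspondence \cite{Bat94}, a $\mathbb Q$-factorial Gorenstein toric Fano variety of
dimension $d$ and Picard number $\rho$ is given by a simplicial reflexive polytope $P$ with $d+\rho$ vertices.
Extending a conjecture of Batyrev, Nill \cite{Nil05} conjectured that $P$ has at most $3d$ vertices, with
equality exactly when the dual polytope $P^*$ is a product of reflexive hexagons. His main theorem
\cite[Thm.~5.8]{Nil05} confirms this when $P^*$ has a vertex $u$ with $-u \in P^*$. Its companion
\cite[Thm.~5.9]{Nil05} determines the centrally symmetric $P$ with the most vertices, in odd as well as even
dimension. Casagrande \cite{Cas06} then proved the whole conjecture.

The inequality has had very short proofs since the work of {\O}bro \cite{Obr08} and of Kreuzer and Nill
\cite{KN09}. The length lies in the equality cases, for which we know two proofs in this generality.

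\begin{itemize}
\item The original proof uses projections, generalised primitive relations, the list of the $16$ reflexive
polygons, and a long case analysis showing that certain triples of boundary points span only a plane
\cite[Lemma~5.11]{Nil05}. Casagrande reduces her equality case to \cite[Thm.~5.8]{Nil05}. The recent
extension of the bound $\rho \leq 2d$ to all Gorenstein toric Fano varieties by He and Nill \cite{HN26} in turn
reduces its equality case to hers.
\item The second proof is the closest to ours. After Casagrande's reduction one can apply
\cite[Cor.~4.2]{Nil07}, a consequence of Nill's classification of the simplicial reflexive polytopes having a
pair of facets $\pm F$. That classification uses the partial addition of boundary lattice points of $P^*$,
the Hermite normal form, and an auxiliary supporting hyperplane to control overlapping supports of vertices
\cite[Sect.~3]{Nil07}.
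\end{itemize}

Here we replace all of these tools by one observation. If $P=-P$, then the outer normal of a facet $G$ is,
on the vertices of $P$, just the indicator function of $G$ minus that of $-G$. Adjacent facets differ in a
single vertex, so the difference of their normals vanishes on all but at most two antipodal pairs of vertices.
This difference is also a multiple of a coordinate function. Hence in the coordinates given by a facet $F$
the pairs of vertices outside $\pm F$ have disjoint supports, and counting them gives the bound and the
extremal polytope together. We obtain both of Nill's theorems, the first even without its hypothesis on $P^*$.
The statements are not new; our contribution is the short proof of the equality cases.

Section 1 fixes the notation. Section 2 compares the normals of adjacent facets, and section 3 contains the
two theorems (Thm.~\ref{general}, Thm.~\ref{symmetric}) and their proofs. Known steps are credited where they
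occur and are proved in full.

\section{Notation and basic facts}

Let $M \cong \Z^d$ be a lattice, $d \geq 1$, and let $N$ be its dual. We regard the elements of
$\NR = N \otimes \R$ as linear forms on $\MR = M \otimes \R$.

Let $P \subseteq \MR$ be a $d$-dimensional polytope with vertex set $\V(P) \subseteq M$ and with $0$ in its
interior. For a facet $G$ let $h_G \in \NR$ be the form that equals $1$ on $G$. Then $P$ is defined by the
inequalities $h_G \leq 1$. The dual polytope
\[P^* := \{y \in \NR \,:\, y(v) \geq -1 \text{ for all } v \in \V(P)\}\]
has the vertices $-h_G$, and it has $|\V(P)|$ facets. The symbol $\cong$ between polytopes means that a lattice
isomorphism carries one onto the other.

The polytope $P$ is {\em simplicial} if all its facets are simplices, and {\em reflexive} if all $h_G$ lie in
$N$. For a vertex $v$ and a facet $G$ of a reflexive polytope, integrality gives
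\begin{equation}
h_G(v) = 1 \;\text{ if } v \in G, \qquad h_G(v) \in \Z_{\leq 0} \;\text{ otherwise.}
\label{height}
\end{equation}
If $P$ is also {\em centrally symmetric}, i.e., $P=-P$, we can apply (\ref{height}) to both $v$ and $-v$, and get
\begin{equation}
h_G(v) = \begin{cases} \phantom{-}1 & \text{if } v \in G,\\ -1 & \text{if } -v \in G,\\
\phantom{-}0 & \text{otherwise.}\end{cases}
\label{sign}
\end{equation}

\begin{definition}
The {\em reflexive hexagon} is
\[\Zt_2 := \conv(\pm[0,1]^2) = \{y \in \R^2 \,:\, |y_1| \leq 1,\; |y_2| \leq 1,\; |y_1-y_2| \leq 1\}.\]
We set $Q_d := (\Zt_2)^{d/2}$ for even $d$, and $Q_d := (\Zt_2)^{(d-1)/2} \times [-1,1]$ for odd $d$.
\end{definition}

The polytope $Q_d$ has $3d$ facets for even $d$ and $3d-1$ facets for odd $d$.

Let $X$ be the toric variety of the fan over the faces of a reflexive polytope $P$, and let $S_3$ be the blow-up
of $\PP^2$ in its three torus-fixed points. In the usual toric dictionary, $P^* \cong (\Zt_2)^{d/2}$ means
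$X \cong (S_3)^{d/2}$. No algebraic geometry enters the proofs.

\section{Pairs of adjacent facets}

{\em In this section $F$ is an arbitrary facet of a $d$-dimensional simplicial reflexive polytope $P$.}

The vertices $e_1, \ldots, e_d$ of $F$ form a basis of $\MR$, though not necessarily of $M$. Let
$x_1, \ldots, x_d \in \NR$ be the corresponding coordinates, so that
\[h_F = x_1 + \cdots + x_d.\]
For each $i$ exactly one facet $F_i \neq F$ contains all $e_j$ with $j \neq i$. It has one further vertex,
which we call $v_i$, and it does not contain $e_i$. The form $h_F - h_{F_i}$ vanishes at $e_j$ for $j \neq i$.
Therefore
\begin{equation}
h_F - h_{F_i} = a_i x_i, \qquad \text{where } a_i := 1 - h_{F_i}(e_i) > 0.
\label{diff}
\end{equation}

This identity and the next lemma are well known; see \cite[Remark~5(2)]{Deb03}, \cite[Lemma~5.5]{Nil05} and
\cite[Sect.~2]{Obr08}.

\begin{lemma}
At most $d$ vertices $w$ of $P$ satisfy $h_F(w)=0$.
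\label{zero}
\end{lemma}

\begin{proof}
The coordinates of such a vertex $w \neq 0$ sum to zero, so $x_i(w)<0$ for some $i$. Then $h_{F_i}(w)>0$ by
(\ref{diff}), hence $w \in F_i$ by (\ref{height}). Since $w \notin F$, we get $w = v_i$.
\end{proof}

The conclusions of the second lemma are contained in \cite[Lemma~3.1]{Nil07}, which uses the partial addition in
$P^*$. Under central symmetry they follow from two applications of (\ref{sign}).

\begin{lemma}
Let $P=-P$, and let $w$ be a vertex with $h_F(w)=0$ and $x_i(w) \neq 0$. Then $w = \pm v_i$, $x_i \in N$, and
$|x_i(w)| = 1$.
\label{key}
\end{lemma}

\begin{proof}
By (\ref{diff}) we have $h_{F_i}(w) \neq 0$. So by (\ref{sign}) one of $\pm w$ is a vertex of $F_i$. It is not in
$F$, hence it is $v_i$.

In particular $h_F \geq 0$ on $F_i$, so $F_i$ contains neither $e_i$ nor $-e_i$. Now (\ref{sign}) gives
$h_{F_i}(e_i)=0$, i.e., $a_i=1$. Thus $x_i = h_F - h_{F_i} \in N$ and $|x_i(w)| = h_{F_i}(v_i) = 1$.
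\end{proof}

The equation $h_{F_i}(e_i)=0$ is put to a similar use in \cite[Sect.~5]{NO10}.

\section{The maximal number of vertices}

{\em In this section $P$ is a $d$-dimensional simplicial reflexive polytope.}

The first theorem is \cite[Thm.~5.8]{Nil05} with its symmetry hypothesis removed, as in \cite[Thm.~3(i)]{Cas06}.
The second is \cite[Thm.~5.9]{Nil05}.

\begin{theorem}
We have $|\V(P)| \leq 3d$ for even $d$, and $|\V(P)| \leq 3d-1$ for odd $d$. For even $d$, equality is
equivalent to $P^* \cong (\Zt_2)^{d/2}$, i.e., to $X \cong (S_3)^{d/2}$.
\label{general}
\end{theorem}

\begin{theorem}
Let $P=-P$. Then $|\V(P)| \leq 3d$ for even $d$, and $|\V(P)| \leq 3d-1$ for odd $d$. In both cases equality is
equivalent to $P^* \cong Q_d$.
\label{symmetric}
\end{theorem}

If $P^* \cong Q_d$, then equality holds by the facet count in section 1. It remains to prove the bounds and the
opposite implications.

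\begin{proof}[Proof of theorem \ref{symmetric}]
Choose any facet $F$ and use the notation of section 2. By (\ref{sign}) the vertices of $P$ are
$\pm e_1, \ldots, \pm e_d$ and $m$ further pairs $\pm w_1, \ldots, \pm w_m$ on which $h_F$ vanishes. Let
\[I_k := \{i \,:\, x_i(w_k) \neq 0\}.\]
By lemma \ref{key} an index $i \in I_k$ determines the pair $\{\pm w_k\} = \{\pm v_i\}$, so the sets $I_k$ are
pairwise disjoint. By the same lemma the non-zero coordinates of $w_k$ are $\pm 1$. They sum to zero, so $|I_k|$
is even and at least two. Hence
\[2m \leq |I_1| + \cdots + |I_m| \leq d.\]
Since $|\V(P)| = 2d+2m$, this proves the bound.

If the bound is attained, then $d \leq 2m+1$, so each of the even numbers $|I_k|$ equals two. After renumbering the
$e_i$ we have
\[w_k = e_{2k-1} - e_{2k} \qquad (k = 1, \ldots, m).\]
Lemma \ref{key} gives $x_1, \ldots, x_{2m} \in N$. If $d$ is odd, then also
$x_d = h_F - x_1 - \cdots - x_{2m} \in N$, as in \cite[Lemma~5.5(3)]{Nil05}. So all points of $M$ have integer
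coordinates, and $e_1, \ldots, e_d$ is a basis of $M$. In the lattice coordinates $y_i := y(e_i)$ on $\NR$, the
polytope $P^*$ is defined by
\[|y_i| \leq 1 \quad (i = 1, \ldots, d), \qquad |y_{2k-1} - y_{2k}| \leq 1 \quad (k = 1, \ldots, m).\]
This is $Q_d$.
\end{proof}

The reduction of the first theorem to the second is due to Casagrande \cite{Cas06}. We carry it out with the sum
of the vertices, following \cite[Sect.~3]{Obr08} and \cite[Sect.~1]{KN09}.

\begin{proof}[Proof of theorem \ref{general}]
Suppose $|\V(P)| \geq 3d$. We have to show that $|\V(P)|=3d$, that $d$ is even, and that $P^* \cong Q_d$.

Let $s$ be the sum of the vertices of $P$. For every facet $F$ we have
\begin{equation}
|\V(P)| + h_F(s) \;=\; \sum_{v \in \V(P)} \bigl(1 + h_F(v)\bigr) \;\leq\; 3d.
\label{sum}
\end{equation}
Indeed, by (\ref{height}) and lemma \ref{zero}, exactly $d$ summands equal $2$, at most $d$ equal $1$, and the
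others are at most $0$. It follows that $h_F(s) \leq 0$ for all $F$. So the bounded set $P$ contains
$\R_{\geq 0}\, s$, which forces $s=0$.

Hence $|\V(P)|=3d$, and (\ref{sum}) is an equality for every $F$. Thus no summand is negative, i.e.,
$h_F(-v) \leq 1$ for all facets $F$ and vertices $v$. This says $-P \subseteq P$, so $P=-P$. By theorem
\ref{symmetric}, $d$ is even and $P^* \cong Q_d$.
\end{proof}

\begin{remark}
The first paragraph of the proof of theorem \ref{symmetric} describes every centrally symmetric $P$, whatever its
number of vertices. Let $I := I_1 \cup \cdots \cup I_m$. Since $x_i \in N$ for $i \in I$, we have
\[M = \Bigl(\bigoplus_{i \in I} \Z e_i\Bigr) \oplus \bigl(M \cap \lin(e_j : j \notin I)\bigr).\]
So $P$ splits as a lattice polytope into the crosspolytope $\conv(\pm e_j : j \notin I)$ and the polytopes
$\conv(\pm w_k,\, \pm e_i : i \in I_k)$. After changing the signs of some $e_i$ we have
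$w_k = \sum_{i \in I_k} e_i$, so the latter are the so-called del Pezzo polytopes. This recovers the splitting
found by Voskresenskij and Klyachko \cite{VK85} in the smooth case and by Nill \cite{Nil07} in the simplicial case.
\end{remark}

\medskip
\noindent{\small Sections and statements of papers listed with an arXiv identifier are numbered as in their arXiv
versions.}

\end{document}
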